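\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}
\title{The polar distribution of an arbitrary differential system and its prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"achtold proved that the polar distribution on the $l$-dimensional integral elements of the Cartan distribution is a prolongation of a system of \emph{pasting conditions}, and that it is holonomic when $l>1$. We extend this theorem from jet spaces to every system of PDEs. A step of the resulting tower is generically surjective for all $l$ exactly when the symbol of the corresponding order is involutive. We also find the lowest order at which the tower can start.

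We then treat exterior differential systems generated in degrees at most $p\le l$. At an $(l,n)$-dimensional integral flag the polar system is of finite type exactly when a relative polar space is minimal. Its integral manifolds are then determined by their jets of order $\min(p-1,n-l)$. This order and the bound $p\le l$ are optimal. In particular, for any distribution and $l>1$, the prolongation near a maximal integral element is the space of integral flags.
\end{abstract}

\begin{keyword}
Jet spaces \sep Exterior differential systems \sep Involutivity
\MSC[2020] 58A15 \sep 58A20 \sep 35A30 \sep 14M15
\end{keyword}
\end{frontmatter}

\setcounter{tocdepth}{2}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Fix a point of a manifold carrying an exterior differential system. An $l$-dimensional integral element $L$ at this point has a polar space $H(L)$, and the infinitesimal motions of $L$ inside $H(L)$ make up the \emph{polar distribution} on the space of such elements. Every larger integral element $R$ gives an integral manifold of this distribution, the Grassmannian $\Gr(R,l)$. One would like to know the prolongations of the polar distribution, and whether it has other integral manifolds of the same dimension.

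B\"achtold \cite{B} answered these questions for the Cartan distribution on the full jet space $J^k$, following special cases with $l=1$ in \cite{Bthesis,BM}. There the polar distribution is the $(k-1)$st prolongation of first order \emph{pasting conditions} on a bundle of partial jet extensions. Its own prolongation is the space of integral flags, and for $l>1$ the next one is a foliation by the Grassmannians $\Gr(R,l)$.

The polar distribution is defined in \cite{B} for every exterior differential system, but the theorem concerns only the case in which no equation is imposed. We extend it to
\begin{itemize}
\item[a)] all systems of PDEs, and hence the prolongations of an exterior differential system;
\item[b)] exterior differential systems that need not be prolongations, with generators of any degree $p\le l$.
\end{itemize}

\begin{thm}[Main result, differential equations]\label{thm:introPDE}
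Let $\E$ be a system of PDEs of order $s$, and let $\theta$ be a point of its prolongation to order $k\ge s$. The polar system of $\E$ at $\theta$ is the $(k-s)$th prolongation of a system of pasting conditions of order $s$. Its prolongation is the space of integral flags of $\E$. For $l>1$ the next prolongation is a foliation whose leaves correspond to the $(k+1)$-jets of $\E$ over $\theta$.

If such a jet exists, the step from order $q$ to order $q+1$ is generically onto for all $l$ if and only if the symbol $g_q$ is involutive. Moreover, the polar systems for all $l$ are prolongations of linear systems of order $q$ on partial jet extensions if and only if $g_k$ is a prolongation of a symbol of order $q$.
\end{thm}

The theorem of \cite{B} is the case of the empty system, with $s=1$. For b), given integral elements $L\subset R$, let $H(L,R)$ be the intersection of the polar spaces of the elements $L+\langle z\rangle$, $z\in R$. It contains $R$.

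\begin{thm}[Main result, exterior differential systems]\label{thm:introEDS}
Let an exterior differential system be generated in degrees at most $p$, and let $L\subset R$ be integral elements of dimensions $l$ and $n$, with $2\le p\le l<n$. The polar system is of finite type at $T_L\Gr(R,l)$ if and only if $H(L,R)=R$. In that case the nearby integral manifolds are determined by their jets of order
\[
\mu=\min(p-1,\,n-l).
\]
If $\mu=1$, the condition says that $R$ is maximal, and it implies that the prolongation is locally the space of integral flags. The order $\mu$ is optimal for all $p,l,n$, and the finiteness fails for $l<p$.
\end{thm}

Theorem \ref{thm:introPDE} is proved by cutting the tower of \cite{B} with one affine map. In the setting of theorem \ref{thm:introEDS} there is no such tower and the equations for integral elements are nonlinear. We use instead the part of these equations whose constant term vanishes for every ideal.

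\subsection*{Structure of the article}
Section \ref{sec:defs} contains the definitions and precise statements. Sections \ref{sec:tower} and \ref{sec:steps} prove theorem \ref{thm:introPDE}. Section \ref{sec:eds} proves the positive assertions of theorem \ref{thm:introEDS}, and section \ref{sec:examples} constructs the examples showing that they are optimal.

\subsection*{Motivations and relations to other work}
The polar distribution is due to A.~M.~Vinogradov; see \cite{B,BM}. Its restriction to the singularity equations of a PDE is used as a contact invariant in \cite{BM}, and flags of integral elements describe Cauchy data in \cite{Mor}. This is the reason to study it in the presence of equations. The tower of section \ref{sec:jets} comes from \cite{BM,B}.

For the top step of the tower, our involutivity criterion is a form of Cartan's test \cite{BCGGG}; compare the treatment of Vessiot's construction in \cite{FS}. What is added here is the criterion for each lower step. The pasting conditions have the form of a first BGG equation on a Grassmannian, and the value of $\mu$ is suggested by the prolongation theory of such equations \cite{BCEG}, although our proof does not use that theory. The last step in section \ref{sec:nearby} is the known Schubert rigidity of sub-Grassmannians, which belongs to the work of Walters, Bryant and Hong; see \cite{Br,Hong}. There the type of the tangent planes is assumed, whereas here it has to be deduced.

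\section{Definitions and statement of main results}\label{sec:defs}

\subsection{The polar system}
Let $C$ be a finite dimensional real vector space and $\I\subset\Lambda C^*$ a graded ideal without constants. It stands for the values at one point of the forms of an exterior differential system. Replacing $C$ by the common kernel of the $1$-forms in $\I$, we assume that the generators have degree at least $2$. For a distribution, $C$ is then its plane, and $\I$ is generated by the components of its curvature form.

A subspace $L$ is \emph{integral} if all forms of $\I$ vanish on it. Its \emph{polar space} is
\[
H(L)=\{v\in C \mid (\iota_v\omega)|_L=0\text{ for all }\omega\in\I\}.
\]
It is \emph{maximal} if $H(L)=L$.

\begin{defn}
The \emph{polar system} is the differential ideal on $\Gr(C,l)$ generated by the functions and $1$-forms
\begin{equation}\label{eq:polar}
\omega(x_1,\dots,x_r),\qquad \omega(dx_1,x_2,\dots,x_r),
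\end{equation}
where $\omega\in\I$ has degree $r$ and the $x_i$ are local sections of the tautological bundle.
\end{defn}

It suffices to take $\omega$ among generators of $\I$ and the $x_i$ from a local frame. The functions cut out the integral elements. At an integral element $L$ the $1$-forms cut out $\Hom(L,H(L)/L)\subset T_L\Gr(C,l)$, and the differentials of the functions are sums of these $1$-forms. On regular integral elements we therefore recover the polar distribution of \cite{B}. The definition above needs no regularity.

The \emph{prolongation} of a system is its set of integral elements of the given dimension that satisfy the independence condition, if there is one. For equations on a jet space, prolonging means adjoining their total derivatives.

\subsection{Conventions on jets and the tower of partial extensions}\label{sec:jets}
Let $J^k$ be the space of $k$-jets of $n$-dimensional submanifolds of an $(n+m)$-dimensional manifold. Fix $\theta\in J^k$ with $k\ge1$, and fix $1\le l<n$. Let $V$ and $N$ be the tangent and normal spaces determined by the $1$-jet of $\theta$, and put $G=\Gr(V,l)$.

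After choosing an origin, we identify the $(k+1)$-jets over $\theta$ with homogeneous polynomials $f\in S^{k+1}V^*\otimes N$. The Cartan plane becomes $\C_\theta=V\oplus(S^kV^*\otimes N)$. Both summands are isotropic for the curvature form $\Omega$, and $\Omega(h,v)=\partial_vh$ for $v\in V$ and $h\in S^kV^*\otimes N$. The jet $f$ corresponds to the integral element $R_f=\{v+\partial_vf\mid v\in V\}$.

For $L\in G$, let $\m_L^a$ denote the vector valued polynomials vanishing to order at least $a$ along $L$. For $0\le q\le k+1$, let $M^q\to G$ be the bundle whose fibre consists of the classes $[f]$ modulo $\m_L^{q+1}$. Then \cite{BM,B}:
\begin{itemize}
\item $M^0$ is the bundle of \emph{partial jet extensions};
\item $M^k$ is the space $I^l_\theta$ of horizontal $l$-dimensional integral elements, the point $(L,[f])$ being the lift of $L$ to $R_f$;
\item $M^{k+1}$ is the space $I^{l,n}_\theta$ of horizontal integral flags.
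\end{itemize}
The \emph{flag distribution} on a space of flags is the sum of the vertical distributions of its two projections. Each $f$ gives a section $\hat f\colon L\mapsto f|_L$ of $M^0$. On the $M^q$, the independence condition is transversality to the fibres over $G$, and such planes are called horizontal.

We use the theorem of \cite{B} in the following form. A short proof is included in section \ref{sec:coords}.

\begin{prop}[B\"achtold]\label{prop:B}
The map $(L,[f])\mapsto j^q_L\hat f$ embeds $M^q$ in $J^q(M^0)$. The system $M^1$ is called the infinitesimal pasting conditions. For $1\le q\le k$ the prolongation of $M^q$ is $M^{q+1}$. The distributions induced on $M^k$ and $M^{k+1}$ are the polar and flag distributions. If $l>1$, the only horizontal integral elements of dimension $\dim G$ on $M^{k+1}$ are the tangent spaces of the manifolds $G\times\{f\}$.
\end{prop}

\subsection{The pasting conditions of a differential equation}
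Let $\E\subset J^s$ be given locally by equations $\Phi=0$ with values in a vector space $W$, where $1\le s\le k$. Its prolongation $\E_k\subset J^k$ is given by the total derivatives $D^\sigma\Phi=0$, $|\sigma|\le k-s$. Assume $\theta\in\E_k$. Let $\C_\theta(\E)\subset\C_\theta$ be the common kernel of the differentials of these equations. If they define $\E_k$ regularly, it is $\C_\theta\cap T_\theta\E_k$.

Write $I^l_\theta(\E)$ and $I^{l,n}_\theta(\E)$ for the horizontal integral elements and flags contained in $\C_\theta(\E)$. The \emph{polar system of $\E$} is the horizontal part of the polar system of $\Omega|_{\C_\theta(\E)}$. It is obtained by adjoining the equations of $I^l_\theta(\E)$ to the polar distribution on $I^l_\theta$.

Along a submanifold with $(k+1)$-jet $f$, the function $\Phi$ has no Taylor terms of degree less than $k+1-s$. Denote its term of that degree by
\[
\Psi(f)\in S^{k+1-s}V^*\otimes W .
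\]
The coefficients of $\Psi(f)$ are the values $D^\sigma\Phi/\sigma!$ with $|\sigma|=k+1-s$. Hence $\Psi(f)=Pf+\Psi(0)$, where $P$ is the principal symbol of $\Phi$ at $\theta$, viewed as a homogeneous constant coefficient operator of order $s$. The fibre of $\E_{k+1}$ over $\theta$ is $\Psi^{-1}(0)$. We say that $\theta$ \emph{extends} if this fibre is not empty.

Since $P\m_L^{q+1}\subset\m_L^{q+1-s}$, the following sets are well defined.

\begin{defn}
For $s\le q\le k+1$ put
\[
M^q(\E)=\{(L,[f])\in M^q\mid \Psi(f)\in\m_L^{q+1-s}\}.
\]
The system $M^s(\E)\subset J^s(M^0)$ is called the \emph{pasting conditions of $\E$}.
\end{defn}

Thus we add to the pasting conditions of \cite{B} the requirement $\Psi(f)|_L=0$. It says that $\E$ holds to one further order in the direction of $L$.

For $q\ge s$ the \emph{symbol} $g_q$ is the kernel of $P$ on $S^qV^*\otimes N$. Put $g_q(L)=g_q\cap(S^qL^\circ\otimes N)$. A complete flag $L_i=\langle e_1,\dots,e_i\rangle$ in $V$ is \emph{regular} for $g_q$ if the maps
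\begin{equation}\label{eq:cartan}
\partial_{e_i}\colon g_{q+1}(L_{i-1})\to g_q(L_{i-1}),\qquad i=1,\dots,n,
\end{equation}
are onto. Equivalently, equality holds in Cartan's inequality $\dim g_{q+1}\le\sum_{i<n}\dim g_q(L_i)$. The symbol $g_q$ is \emph{involutive} if it has a regular flag. In that case the regular flags form a Zariski open set, and $g_{q+1}$ is involutive too \cite{BCGGG}.

\subsection{Integral flags and the relative polar space}
Return to a general ideal $\I$. An \emph{integral flag} is a pair $L\subset R$ of integral elements, of dimensions $l$ and $n$ unless stated otherwise.

\begin{defn}
The \emph{relative polar space} $H(L,R)$ consists of the $v\in H(L)$ such that $(\iota_z\iota_v\omega)|_L=0$ for all $z\in R$ and $\omega\in\I$.
\end{defn}

By the Leibniz rule it is enough to test generators. We have $R\subset H(R)\subset H(L,R)$. Moreover $H(L,R)=H(R)$ if $l=n-1$, or if $\I$ is generated by $2$-forms.

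The manifold $\Gr(R,l)$ is integral for the polar system, with tangent space
\[
Q(L,R)=\Hom(L,R/L)\subset T:=T_L\Gr(C,l).
\]
From now on, integral elements and integral manifolds \emph{of the polar system} have dimension $l(n-l)$. Linearizing at $Q=Q(L,R)$ the equations for such integral elements in $T$ gives the \emph{tableau} $\ta\subset\Hom(Q,T/Q)$. Its prolongation $\ta^{(j)}$ consists of the symmetric $(j+1)$-linear maps $Q^{j+1}\to T/Q$ that belong to $\ta$ in each argument. The system is of \emph{finite type} at $Q$ if $\ta^{(j)}=0$ for some $j$.

\subsection{Statement of the main results}
The first three theorems make theorem \ref{thm:introPDE} precise.

\begin{thm}[The tower]\label{thm:tower}
For every $\E$ and every $\theta\in\E_k$, the prolongation of $M^q(\E)$ is $M^{q+1}(\E)$, $s\le q\le k$. The system $M^k(\E)$ is the polar system on $I^l_\theta(\E)$, and $M^{k+1}(\E)$ is $I^{l,n}_\theta(\E)$ with its flag distribution. If $l>1$, the next prolongation is the foliation with leaves $G\times\{f\}$, $f\in\Psi^{-1}(0)$.
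\end{thm}

\begin{thm}[Surjectivity]\label{thm:onto}
Suppose that $\theta$ extends, and let $s\le q\le k$.
\begin{itemize}
\item[a)] A complete flag is regular for $g_q$ if and only if $M^{q+1}(\E)\to M^q(\E)$ is onto over each of $L_1,\dots,L_{n-1}$.
\item[b)] The symbol $g_q$ is involutive if and only if, for every $l$, this map is onto over a dense open subset of $G$.
\item[c)] If $g_s$ is involutive, then over a dense open subset of $G$ all the $M^q(\E)$ are affine bundles, and $M^{q+1}(\E)\to M^q(\E)$ is an affine bundle modelled on $S^{k-q}L^*\otimes g_{q+1}(L)$.
\end{itemize}
\end{thm}

\begin{thm}[Lowest order]\label{thm:order}
Suppose that $\theta$ extends, and let $1\le q\le k$. The following are equivalent.
\begin{itemize}
\item[a)] $g_k$ is the $(k-q)$th prolongation of a subspace of $S^qV^*\otimes N$.
\item[b)] For every $l$, the set $I^l_\theta(\E)\subset J^k(M^0)$ is the $(k-q)$th prolongation of a linear, possibly inhomogeneous, system of order $q$.
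\item[c)] This holds for $l=1$ over some nonempty open subset of $G$.
\end{itemize}
\end{thm}

The $n$-dimensional integral elements of any exterior differential system form an equation in $J^1$. The case $s=1$ therefore covers its prolongations, with pasting conditions of first order as in \cite{B}. By theorem \ref{thm:order}, first order is impossible for the Laplace equation. By theorem \ref{thm:onto}, the first step for $u_{11}=u_{22}=0$ in two variables fails to be onto for every $k$.

The next two theorems make theorem \ref{thm:introEDS} precise. Neighbourhoods of $Q$ are taken in the Grassmann bundle of $\Gr(C,l)$.

\begin{thm}[Holonomicity]\label{thm:eds}
Let $\I$ be generated in degrees at most $p$, where $2\le p\le l<n$. Let $(L,R)$ be an integral flag, $Q=Q(L,R)$ and $\mu=\min(p-1,n-l)$.
\begin{itemize}
\item[a)] The polar system is of finite type at $Q$ if and only if $H(L,R)=R$. In that case $\ta^{(\mu)}=0$, and a germ of an integral manifold whose tangent plane is close enough to $Q$ is determined by its $\mu$-jet.
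\item[b)] Suppose that $\mu=1$ and $R$ is maximal. Then the integral elements of the polar system near $Q$ are exactly the $Q(L',R')$ with $(L',R')$ an integral flag near $(L,R)$. Every germ of an integral manifold tangent to one of them is a germ of $\Gr(R',l)$.
\item[c)] Suppose that $H(L_1,R)=R$ for some hyperplane $L_1\subset L$. Then, for any $\mu$, every germ of an integral manifold whose tangent plane is close enough to $Q$ is a germ of $\Gr(R',l)$ for an integral element $R'$.
\end{itemize}
\end{thm}

Part b) applies to every distribution. It also applies to the non-horizontal maximal integral elements of the Cartan distribution. Maximality cannot be dropped: if $R$ lies in a larger integral element $R^+$, every submanifold of $\Gr(R^+,l)$ annihilates the polar system.

\begin{thm}[Optimality]\label{thm:sharp}
\mbox{}
\begin{itemize}
\item[a)] For all $2\le p\le l<n$ there are an ideal generated in degrees at most $p$ and an integral flag with $H(L,R)=R$ for which two distinct germs of integral manifolds, with tangent planes arbitrarily close to $Q$, have the same $(\mu-1)$-jet. One of them is $\Gr(R,l)$.
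\item[b)] For all $1\le l<n$ there are an ideal generated by an $(l+1)$-form and an integral flag with $H(L,R)=R$ whose polar system near $L$ is the contact system on $J^1(\R^{l(n-l)},\R^l)$.
\end{itemize}
\end{thm}

Together they give the exact range in which the holonomic part of the theorem of \cite{B} holds unchanged.

\begin{cor}
Fix $p\ge2$ and $1\le l<n$. The following are equivalent.
\begin{itemize}
\item[a)] For every ideal generated in degrees at most $p$ and every integral flag $(L,R)$ with $R$ maximal, $\Gr(R,l)$ is the only germ of an integral manifold tangent to $Q(L,R)$.
\item[b)] $p\le l$, and either $p=2$ or $l=n-1$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{thm:eds}b) shows that b) implies a). If $l<p$, theorem \ref{thm:sharp}b) contradicts a). If $p\le l$ and $\mu\ge2$, theorem \ref{thm:sharp}a) does. In both examples $R$ is maximal because $H(R)\subset H(L,R)$.
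\end{proof}

\begin{rem}
Theorem \ref{thm:eds} is local near $Q$, and far from flags there is no such finiteness. Let $(S,\sigma)$ be a symplectic space of dimension $2l(n-l)+2$. On $C=S\otimes\R^l$ take the $2$-forms $\sigma\otimes b$, with $b$ a symmetric bilinear form on $\R^l$. Every Legendrian submanifold of $\mathbb{P}S$ then gives an integral manifold of the polar system, by $[v]\mapsto v\otimes\R^l$.
\end{rem}

\section{Constructing the tower of an equation}\label{sec:tower}

\subsection{Local coordinates and the tower without equations}\label{sec:coords}
Choose linear coordinates $x_1,\dots,x_l,y_1,\dots,y_{n-l}$ on $V$. The planes $\{y=Ax\}$ form a chart of $G$. Write
\[
f(x,y+Ax)=\sum_{a=0}^{k+1}v_a(x,y),
\]
where $v_a$ has degree $a$ in $y$. Then $A$ and the coefficients of $v_0,\dots,v_q$ are coordinates on $M^q$. With $f$ held constant,
\begin{equation}\label{eq:total}
\frac{\partial v_a}{\partial A_{ij}}=x_j\,\partial_{y_i}v_{a+1}.
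\end{equation}
We shall use repeatedly that the map $w\mapsto(x_j\partial_{y_i}w)_{i,j}$ is injective on polynomials that are homogeneous of positive degree in $y$.

\begin{proof}[Proof of proposition \ref{prop:B}]
By \eqref{eq:total}, the derivatives of order $a$ of $\hat f=v_0$ are an injective linear function of $v_a$. Hence $M^q$ embeds in $J^q(M^0)$, and its contact forms are the coefficients of
\begin{equation}\label{eq:contact}
dv_a-\sum_{i,j}x_j\,\partial_{y_i}v_{a+1}\,dA_{ij},\qquad a<q .
\end{equation}
On a tangent vector $(\dot L,\dot f)$ they say that $\dot f\in\m_L^q$. For $q=k+1$ this is the flag distribution. For $q=k$ it says that $\partial_v\partial_{v'}\dot f=0$ for all $v,v'\in L$. This is the polar condition, because
\[
\Omega(\dot v+\partial_{\dot v}f+\partial_v\dot f,\;v'+\partial_{v'}f)=\partial_{v'}\partial_v\dot f .
\]

Let $q\ge1$. A horizontal plane of dimension $\dim G$ annihilated by \eqref{eq:contact} is given by $dv_q=\sum w_{ij}\,dA_{ij}$. It is integral if and only if
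\[
x_j\,\partial_{y_i}w_{i'j'}=x_{j'}\,\partial_{y_{i'}}w_{ij}\qquad\text{for all }i,j,i',j' .
\]
If $l>1$, taking $j'\ne j$ shows that $x_j$ divides every $y$-derivative of $w_{ij}$. By Euler's identity it divides $w_{ij}$. If $l=1$ and $q\le k$, this divisibility holds for reasons of degree. For $q=k+1$ and $l>1$ it forces $w_{ij}=0$, which is the last assertion.

For $q\le k$ write $w_{ij}=x_jw'_{ij}$. The condition becomes $\partial_{y_i}w'_{i'j'}=\partial_{y_{i'}}w'_{ij}$. So $w'_{ij}$ does not depend on $j$, and it equals $\partial_{y_i}v_{q+1}$ for a unique $v_{q+1}$. By \eqref{eq:total}, the integral elements are therefore the tangent planes of the sections with $f$ constant, and they are parametrized by $M^{q+1}$.
\end{proof}

\subsection{Prolonging the pasting conditions of an equation}

\begin{proof}[Proof of theorem \ref{thm:tower}]
Expand
\[
\Psi(f)(x,y+Ax)=\sum_{a=0}^{k+1-s}h_a(x,y)
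\]
by degree in $y$. Then $h_a$ is a function on $M^{a+s}$, affine on the fibres over $G$, and $M^q(\E)$ is defined by $h_0=\dots=h_{q-s}=0$.

By the preceding proof, total derivatives are computed with $f$ held constant. As in \eqref{eq:total}, the total derivative of $h_a$ with respect to $A_{ij}$ is $x_j\partial_{y_i}h_{a+1}$. The coefficients of these polynomials have the same linear span as those of $h_{a+1}$. Prolonging $M^q(\E)$ therefore adjoins exactly the equation $h_{q+1-s}=0$ on $M^{q+1}$.

Next take the vector of $R_f$ lying over $v\in V$. On it, the differential of $D^\sigma\Phi$ takes the value of the total derivative $D_vD^\sigma\Phi$. This vanishes for $|\sigma|<k-s$, since $\theta\in\E_k$. For $|\sigma|=k-s$ these values are, up to nonzero constants, the coefficients of $\partial_v\Psi(f)$. So $I^l_\theta(\E)$ is defined in $M^k$ by $\partial_v\Psi(f)=0$ for $v\in L$. In the chart these equations read $\partial_{x_j}\sum_ah_a=0$, and they have the same linear span as $h_0=\dots=h_{k-s}=0$. This identifies $M^k(\E)$ with the polar system.

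In the same way, $R_f\subset\C_\theta(\E)$ if and only if $\Psi(f)=0$. Thus
\[
I^{l,n}_\theta(\E)=G\times\Psi^{-1}(0)=M^{k+1}(\E).
\]
The distribution induced on it consists of the $(\dot L,\dot f)$ with $\dot f\in g_{k+1}(L)$, which is its flag distribution. It contains the tangent spaces of the manifolds $G\times\{f\}$. For $l>1$ these are its only horizontal integral elements of dimension $\dim G$, by proposition \ref{prop:B}.
\end{proof}

\section{Identifying the surjective steps and the lowest order}\label{sec:steps}

In this section $\theta$ extends. We put the origin in $\Psi^{-1}(0)$, so that $\Psi=P$.

\subsection{Surjectivity and Cartan's test}
Let $z_1,\dots,z_n$ be the coordinates dual to a basis $e_1,\dots,e_n$ adapted to the flag, and put $\partial_i=\partial_{e_i}$. For $L=L_l$ we also write $x=(z_1,\dots,z_l)$ and $y=(z_{l+1},\dots,z_n)$.

\begin{lem}\label{lem:regular}
Suppose that the flag is regular for $g_q$. If $F\in S^{q+1}V^*\otimes N$ and $PF$ depends only on $y$, then $PF=Pw$ for some $w\in S^{q+1}L^\circ\otimes N$.
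\end{lem}

\begin{proof}
We have $\partial_iF\in g_q$ for $i\le l$. This property and the value of $PF$ are unchanged if we subtract an element of $g_{q+1}$. If $i\le l$ and $F$ is independent of $z_1,\dots,z_{i-1}$, then $\partial_iF\in g_q(L_{i-1})$. By \eqref{eq:cartan} we can subtract an element of $g_{q+1}(L_{i-1})$ to make $F$ independent of $z_i$ as well. After $l$ steps we obtain $w$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:onto}]
a) Suppose that the flag is regular. Let $f$ represent a point of $M^q(\E)$ over $L=L_l$, so that $Pf\in\m_L^a$ with $a=q+1-s$. Write the part of $Pf$ of degree $a$ in $y$ as
\[
h(x,y)=\sum_{|\lambda|=k-q}x^\lambda h_\lambda(y).
\]
For $x_0\in L$, let $F$ be the term of degree $q+1$ in the Taylor expansion of $f$ at $x_0$. Then $PF$ is the term of degree $a$ in the Taylor expansion of $Pf$ at $x_0$, namely $h(x_0,y)$. Lemma \ref{lem:regular} gives $h(x_0,\cdot)\in P(S^{q+1}L^\circ\otimes N)$. Since $x_0$ is arbitrary, each $h_\lambda$ equals $Pw_\lambda$ for some $w_\lambda\in S^{q+1}L^\circ\otimes N$. For any such $w_\lambda$,
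\begin{equation}\label{eq:leading}
P\Big(\sum x^\lambda w_\lambda\Big)\equiv\sum x^\lambda Pw_\lambda \pmod{\m_L^{a+1}} .
\end{equation}
Hence $f-\sum x^\lambda w_\lambda$ represents a point of $M^{q+1}(\E)$ over the given one.

Conversely, suppose that the map is onto over $L=L_l$, where $l<n$. We show that \eqref{eq:cartan} is onto for $i=l$. Let $h\in g_q(L_{l-1})$ and put $b=k+1-q$. Choose a homogeneous $f$ of degree $k+1$ in $z_l,\dots,z_n$ with $\partial_l^bf=h$. Then $Pf$ is a polynomial in the same variables, of degree less than $b$ in $z_l$. So $Pf\in\m_L^{q+1-s}$.

By surjectivity there is $w\in\m_L^{q+1}$, homogeneous of degree $k+1$, with $P(f+w)\in\m_L^{q+2-s}$. Put
\[
h'=\partial_l^{\,b-1}(f+w).
\]
The operator $\partial_l$ preserves each $\m_L^j$. Thus $Ph'$ has degree $q+1-s$ and lies in $\m_L^{q+2-s}$, so it is zero. Likewise $\partial_l^{b-1}w$ has degree $q+1$ and lies in $\m_L^{q+1}$, so it depends only on $y$. It follows that $h'\in g_{q+1}(L_{l-1})$ and $\partial_lh'=h$. For $i=n$ the map \eqref{eq:cartan} is always onto, by integration in the single variable $z_n$. So the flag is regular.

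b) The projections from the manifold of complete flags to the Grassmannians are open and onto. Images and preimages of dense open sets are therefore dense and open, and b) follows from a).

c) All the $g_q$ are involutive, so over a dense open set all the steps are onto. There the fibre of $M^q(\E)$ is both the image of $g_{k+1}$ under a bundle map and the kernel of a bundle map. Its dimension is thus lower and upper semicontinuous, hence locally constant. By \eqref{eq:leading}, the kernel of the step from $M^{q+1}(\E)$ to $M^q(\E)$ is $S^{k-q}L^*\otimes g_{q+1}(L)$.
\end{proof}

\subsection{The lowest order of the pasting conditions}

\begin{proof}[Proof of theorem \ref{thm:order}]
The set $I^l_\theta(\E)$ consists of the $(L,[f])$ with $\partial_vf\in g_k$ for all $v\in L$, so it depends only on $g_k$. If a) holds, $g_k$ is the kernel in degree $k$ of a homogeneous constant coefficient operator $P'$ of order $q$. The proof of theorem \ref{thm:tower} with $\Psi=P'$ gives b). Clearly b) implies c).

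Assume c). Parametrize the lines by vectors $v$ in an open subset of an affine hyperplane $e+Y$, $e\notin Y$. For $l=1$ and $j\le k+1$ we have $M^j=J^j(M^0)$ by a dimension count. The map $f\mapsto\partial_v^{k+1-j}f$ identifies its fibre with $S^jV^*\otimes N$. It identifies the fibre of $I^1_\theta(\E)$ with $g_k$.

The given system is homogeneous, since the zero section solves it. A linear equation of order at most $j$ can be written as
\[
\big\langle v^{k+1-j}u(v),f\big\rangle=0,\qquad u(v)\in S^jV\otimes N^*,
\]
where the bracket denotes the action of a constant coefficient operator. At order $j+1$, this equation and its total derivative in the direction $y\in Y$ are represented by
\begin{equation}\label{eq:two}
vu\qquad\text{and}\qquad(k+1-j)\,yu+v\,\partial_yu .
\end{equation}

Put $B_k=g_k^\circ$, and $B_j=\{u\in S^jV\otimes N^*\mid Vu\subset B_{j+1}\}$ for $j<k$. These spaces do not depend on $v$. We claim that the equations of the $(j-q)$th prolongation take values in $B_j$, for $q\le j\le k$. For $j=k$ this follows from c).

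Suppose that it holds for $j+1\le k$, and let $u$ be an equation at order $j$. Both expressions \eqref{eq:two} take values in $B_{j+1}$. So does the derivative $yu+v\,\partial_yu$ of the first one. Subtracting gives $(k-j)\,yu\in B_{j+1}$. As $v$ and $Y$ span $V$, we get $u\in B_j$, which proves the claim.

In particular the original equations take values in $B_q$. By \eqref{eq:two}, those of the $(k-q)$th prolongation take values in $S^{k-q}V\cdot B_q\subset B_k$. By c) they span $B_k$. Hence $B_k=S^{k-q}V\cdot B_q$, which says that $g_k$ is the $(k-q)$th prolongation of $B_q^\circ$.
\end{proof}

\section{Proving that the polar system of an ideal is holonomic}\label{sec:eds}

We work under the hypotheses of theorem \ref{thm:eds} and fix generators of $\I$ of degrees between $2$ and $p$. Choose splittings $R=L\oplus Y$ and $C=R\oplus Z$, and put $K=H(L)\cap Z$. Then $Q=L^*\otimes Y$ and $T/Q=L^*\otimes Z$. From now on $x\in L$ and $y,z\in Y$ denote vectors, and $\xi,\eta\in L^*$ denote covectors. Let $e_i$ and $\xi_i$ be dual bases of $L$ and $L^*$.

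\subsection{The two-forms of the polar system}
For any $r$-form $\omega$ on $C$ and $v,w\in C$, put
\[
\omega_{v,w}=\omega(v,w,\cdot,\dots,\cdot)|_L\in\Lambda^{r-2}L^* .
\]
For $\alpha,\beta\in\Hom(L,C)$ define
\begin{equation}\label{eq:Bdef}
B_\omega(\alpha,\beta)(x)=\sum_i\xi_i\wedge\big(\omega_{\alpha x,\beta e_i}-\omega_{\beta x,\alpha e_i}\big)\in\Lambda^{r-1}L^* .
\end{equation}
Let $\omega\in\I$, and let $\alpha,\beta$ take values in $H(L)$. Up to sign, the exterior derivative of the $1$-form in \eqref{eq:polar} takes on $(\alpha,\beta)$ the value
\[
\sum_{j\ge2}\big[\omega(\alpha x_1,x_2,\dots,\beta x_j,\dots,x_r)-\omega(\beta x_1,x_2,\dots,\alpha x_j,\dots,x_r)\big].
\]
This equals $B_\omega(\alpha,\beta)(x_1)$ evaluated on $x_2,\dots,x_r$. So the integral elements of the polar system at $L$ are the subspaces of $\Hom(L,H(L)/L)$ on which all $B_\omega$ vanish. Consequently $\ta$ consists of the linear maps $c\colon Q\to L^*\otimes K$ for which
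\[
B^c_\omega(\alpha,\beta):=B_\omega(c\alpha,\beta)+B_\omega(\alpha,c\beta)
\]
vanishes for all generators $\omega$.

From \eqref{eq:Bdef} we read off
\begin{equation}\label{eq:rankone}
B_\omega(\alpha,\eta\otimes z)(x)=\eta\wedge\omega_{\alpha x,z}+\eta(x)\sum_i\xi_i\wedge\omega_{\alpha e_i,z}.
\end{equation}
Since $B_\omega$ is skew, the following identities hold for \emph{every} form $\omega$, whether or not it lies in $\I$:
\begin{equation}\label{eq:universal}
B_\omega(\xi\otimes y,\beta)(x)\big|_{\ker\xi}=0\ \text{ if }\xi(x)=0,\qquad B_\omega(\xi\otimes y,\eta\otimes y)=0 .
\end{equation}

\begin{defn}
A linear map $c\colon Q\to L^*\otimes K$ is \emph{admissible} if, for all generators $\omega$,
\begin{equation}\label{eq:adm}
B^c_\omega(\xi\otimes y,\eta\otimes z)(x)\big|_{\ker\xi}=0\ \text{ if }\xi(x)=0,\qquad B^c_\omega(\xi\otimes y,\eta\otimes y)=0 .
\end{equation}
\end{defn}

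Elements of $\ta$ are admissible. The next lemma is the only consequence of the equations that we need.

\begin{lem}\label{lem:key}
Let $c$ be admissible, let $\omega$ be a generator, and suppose that $\xi(x)=0$. Then, for all $y,z\in Y$,
\[
\xi\wedge\omega_{c(\xi\otimes y)x,\,z}=0\qquad\text{and}\qquad\omega_{c(\xi\otimes y)x,\,y}=0 .
\]
\end{lem}

\begin{proof}
Let $r\le l$ be the degree of $\omega$. We may assume $\xi\neq0$ and choose the bases with $\xi_l=\xi$. For $x\in\ker\xi$ put
\[
u(x)=\omega_{c(\xi\otimes y)x,z}\big|_{\ker\xi},\qquad a=\sum_{i<l}\xi_i\wedge u(e_i).
\]
By \eqref{eq:rankone} and \eqref{eq:universal}, the first condition in \eqref{eq:adm} reads
\[
\eta\wedge u(x)+\eta(x)\,a=0\qquad\text{for all }\eta\in(\ker\xi)^* .
\]
Take $\eta=\xi_i$, contract with $e_i$ and sum over $i<l$. This gives
\[
(l-r+1)\,u(x)+\iota_xa=0 .
\]
Now take $x=e_i$, multiply on the left by $\xi_i$ and sum. This gives $(l-r+1)a+(r-1)a=0$. So $a=0$ and then $u=0$, which is the first assertion.

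For the second, fix $x\ne0$ and $y$, and put $U(\xi)=\omega_{c(\xi\otimes y)x,y}$ for $\xi\in x^\circ$. Polarizing the first assertion gives $\xi\wedge U(\eta)+\eta\wedge U(\xi)=0$ on $x^\circ$. The second condition in \eqref{eq:adm}, evaluated at $x$, gives $\eta\wedge U(\xi)=\xi\wedge U(\eta)$. Hence $\eta\wedge U(\xi)=0$ for all $\eta\in x^\circ$. A nonzero form of degree $r-2$ cannot be divisible by $l-1>r-2$ independent covectors, so $U(\xi)=0$.
\end{proof}

\subsection{Vanishing of the prolonged tableau}

\begin{proof}[Proof of theorem \ref{thm:eds}a)]
If $H(L,R)\ne R$, choose $0\neq v\in H(L,R)\cap Z$. By \eqref{eq:rankone} we have $B_\omega(\xi\otimes v,\beta)=0$ for all $\xi\in L^*$ and $\beta\in Q$. So $\ta^{(j)}$ contains $S^{j+1}Q^*\otimes L^*\otimes v$ for every $j$, and the system is not of finite type.

Suppose that $H(L,R)=R$, and let $c\in\ta^{(\mu)}$. We first show that
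\begin{equation}\label{eq:star}
c(\alpha_0,\dots,\alpha_\mu)\,x=0\quad\text{whenever at least $\mu$ of the $\alpha_i$ annihilate $x$.}
\end{equation}
By symmetry and linearity we may take $x\neq0$ and $\alpha_i=\eta_i\otimes y_i$ with $\eta_i\in x^\circ$ for $i=1,\dots,\mu$. For a generator $\omega$ put
\[
U=\omega_{c(\alpha_0,\,\eta_1\otimes y_1,\dots,\eta_\mu\otimes y_\mu)x,\,z}.
\]
Apply lemma \ref{lem:key} to each of the last $\mu$ arguments of $c$. It shows that $\eta_i\wedge U=0$, and that $U$ is skew in the pair $(y_i,z)$, for each $i$. Thus $U$ is alternating in $y_1,\dots,y_\mu,z$.

If $\mu=n-l=\dim Y$, it follows that $U=0$. If $\mu=p-1$, then $\mu\le\dim x^\circ$, so generic $\eta_1,\dots,\eta_\mu\in x^\circ$ are independent. They all divide $U$, which has degree at most $p-2$. So $U=0$ for generic $\eta_i$, and by continuity for all of them. In both cases the vector in \eqref{eq:star} lies in $H(L,R)\cap Z=0$. This proves \eqref{eq:star}.

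Now let $\alpha_i=\xi_{j_i}\otimes y_i$ for $i=0,\dots,\mu$, and fix an index $t$. We show that $c(\alpha_0,\dots,\alpha_\mu)e_t=0$. If $t$ occurs at most once among the $j_i$, this is \eqref{eq:star}. Otherwise some index $t'$ does not occur at all, because $\mu+1\le l$. Replace each occurrence of $\xi_t$ by $\xi_t-\varepsilon\xi_{t'}$, and call the resulting maps $\alpha_i^\varepsilon$. They all annihilate $e_{t'}+\varepsilon e_t$, so
\[
c(\alpha^\varepsilon_0,\dots,\alpha^\varepsilon_\mu)(e_{t'}+\varepsilon e_t)=0 .
\]
The coefficient of $\varepsilon$ gives
\[
c(\alpha_0,\dots,\alpha_\mu)e_t=\sum_{i:\,j_i=t}c(\alpha_0,\dots,\xi_{t'}\otimes y_i,\dots,\alpha_\mu)e_{t'} .
\]
Each term on the right vanishes by \eqref{eq:star}. Hence $\ta^{(\mu)}=0$.

Finally, write submanifolds with tangent plane near $Q$ as graphs $\phi\colon L^*\otimes Y\to L^*\otimes Z$ in the standard chart of $\Gr(C,l)$. The $1$-forms and $2$-forms of the polar system impose a smooth first order system on $\phi$, whose symbol at $Q$ is $\ta$. Differentiating it $\mu$ times gives equations that are affine in the derivatives of order $\mu+1$. Their linear part depends only on the $1$-jet of $\phi$, and at $Q$ its kernel is $\ta^{(\mu)}=0$. So it has a smooth left inverse near $Q$. The derivatives of order $\mu+1$ of a solution are therefore fixed smooth functions of its $\mu$-jet. Uniqueness for ordinary differential equations along rays shows that the $\mu$-jet determines the germ.
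\end{proof}

\subsection{Identifying the nearby integral elements}\label{sec:nearby}

\begin{lem}\label{lem:trace}
Under the hypotheses of theorem \ref{thm:eds}b) or c), every admissible $c$ satisfies $c(\xi\otimes y)x=0$ whenever $\xi(x)=0$.
\end{lem}

\begin{proof}
Put $v=c(\xi\otimes y)x\in K$, where $\xi\ne0$ and $\xi(x)=0$. In case b) we have $H(L,R)=H(R)=R$, so it suffices to show that $\omega_{v,z}=0$ for all generators $\omega$ and all $z\in Y$. If $p=2$, this is the first assertion of lemma \ref{lem:key}. If $\dim Y=1$, it is the second.

In case c), the first assertion gives $v\in H(\ker\xi,R)$. By semicontinuity, $H(\ker\xi,R)=R$ for $\xi$ in a nonempty open set. For those $\xi$ we obtain $\xi\wedge c(\xi\otimes y)=0$ in $\Lambda^2L^*\otimes K$. This identity is polynomial in $\xi$, so it holds for all $\xi$.
\end{proof}

\begin{prop}\label{prop:near}
Under the same hypotheses, every integral element of the polar system close enough to $Q$ has the form $\Hom(L',R'/L')$ for some $n$-dimensional subspace $R'\supset L'$.
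\end{prop}

\begin{proof}
Otherwise there is a sequence $Q_\nu\to Q$ of integral elements not of this form. Applying linear automorphisms of $C$ that tend to the identity, we may assume that they are all based at $L$. The generators $\omega$ are then replaced by forms $\omega^\nu\to\omega$, and $Q_\nu$ is the graph of a map $c_\nu\colon L^*\otimes Y\to L^*\otimes Z$ with $c_\nu\to0$.

Apply in addition the shear that fixes $L\oplus Z$ and sends $y$ to
\[
y-\frac1l\sum_ic_\nu(\xi_i\otimes y)e_i .
\]
It also tends to the identity, and afterwards
\begin{equation}\label{eq:tracefree}
\sum_ic_\nu(\xi_i\otimes y)e_i=0\qquad\text{for all }y .
\end{equation}
We have $c_\nu\ne0$ by the choice of $Q_\nu$. Passing to a subsequence, $c_\nu/|c_\nu|$ converges to a map $c\ne0$ satisfying \eqref{eq:tracefree}.

If $\xi(x)=0$, the element $\xi\otimes y+c_\nu(\xi\otimes y)$ of $Q_\nu$ sends $x$ to $c_\nu(\xi\otimes y)x$. This vector thus lies in the polar space of $L$ for the forms $\omega^\nu$. In the limit, $c(\xi\otimes y)x\in K$. The tensors $\xi\otimes x$ with $\xi(x)=0$, together with $\sum\xi_i\otimes e_i$, span $L^*\otimes L$. Hence $c$ takes values in $L^*\otimes K$.

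Since $Q_\nu$ is integral,
\[
B_{\omega^\nu}(\alpha,\beta)+B^{c_\nu}_{\omega^\nu}(\alpha,\beta)+B_{\omega^\nu}(c_\nu\alpha,c_\nu\beta)=0\qquad\text{for }\alpha,\beta\in Q .
\]
In the two situations of \eqref{eq:adm}, the first term vanishes by \eqref{eq:universal}. The last term is $O(|c_\nu|^2)$. Dividing by $|c_\nu|$ and passing to the limit shows that $c$ is admissible. By lemma \ref{lem:trace}, \eqref{eq:tracefree} and the same spanning property, $c=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:eds}b) and c)]
Let $\Sigma$ be a germ of an integral manifold with tangent plane close to $Q$. By proposition \ref{prop:near}, its tangent planes are $\Hom(L',R'/L')$, where $R'$ depends smoothly on $L'\in\Sigma$. The derivative of $R'$ in a tangent direction $\alpha$ is a map $\rho(\alpha)\colon R'\to C/R'$. It vanishes on $L'$, because derivatives of sections of $L'$ lie in $R'$.

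Differentiating a section $x$ of $L'$ twice and using the symmetry of second derivatives gives
\[
\rho(\alpha)(\beta x)=\rho(\beta)(\alpha x).
\]
Take $\alpha=\xi\otimes y$ and $\beta=\eta\otimes z$. Since $l\ge2$, we can choose $x$ and $\eta$ with $\xi(x)=0$ and $\eta(x)=1$. Then $\rho(\xi\otimes y)z=0$. So $R'$ is constant and $\Sigma$ is open in $\Gr(R',l)$. The generators have degree at most $l$ and vanish on an open set of $l$-planes of $R'$, so $R'$ is integral. This proves c) and the assertion about integral manifolds in b).

It remains to show, for $\mu=1$, that $R'$ is integral whenever $\Hom(L',R'/L')$ is an integral element of the polar system. Then $L'$ is integral and $R'\subset H(L')$, which suffices if $n=l+1$. If $p=2$, we have in addition
\[
0=B_\omega(\xi\otimes y,\xi\otimes z)(x)=2\,\xi(x)\,\omega(y,z)\,\xi
\]
for $y,z\in R'$, so again $R'$ is integral. The converse holds because $Q(L',R')$ is tangent to $\Gr(R',l)$.
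\end{proof}

\begin{rem}
Suppose in case b) that the $n$-dimensional integral elements form a manifold near $R$. The prolonged distribution consists of the $(\dot L,\dot R)$ with $\dot L\in\Hom(L',R'/L')$. Writing such a vector as $(\dot L,0)+(0,\dot R)$ shows that it is the flag distribution. The condition $\ta^{(1)}=0$ persists at nearby flags, so the next prolongation is the foliation by the $\Gr(R',l)$.
\end{rem}

\section{Showing that the bounds are attained}\label{sec:examples}

Let $R=L_0\oplus Y$ with $\dim L_0=l$, and identify $R^*=L_0^*\oplus Y^*$. For $1\le a\le l$, consider on $\hat C=R\oplus\Lambda^aR^*$ the $(a+1)$-form
\[
\omega(v_0+\kappa_0,\dots,v_a+\kappa_a)=\sum_{i=0}^a(-1)^i\kappa_i(v_0,\dots,\widehat{v_i},\dots,v_a).
\]
Let $\I$ be generated by its restriction to
\[
C=R\oplus K,\qquad K=\Lambda^aL_0^*\oplus\big(Y^*\wedge\Lambda^{a-1}L_0^*\big).
\]
The subspace $R$ is integral. For $L\in\Gr(R,l)$, let $Z_L\subset\Lambda^aR^*$ consist of the forms that vanish whenever at least $a-1$ of their arguments lie in $L$. Then $H(L,R)=R\oplus(K\cap Z_L)$. If $L$ is transversal to $Y$, then $Z_L$ is a complement of $K$. In particular $H(L_0,R)=R$.

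We parametrize such $L$ by $A\in\Hom(L_0,Y)$ and use the frame $x_j=e_j+Ae_j$, where $e_1,\dots,e_l$ is a basis of $L_0$.

\begin{proof}[Proof of theorem \ref{thm:sharp}]
a) Take $a=\mu$, so that $\omega$ has degree at most $p$. Choose independent $\eta_1,\dots,\eta_\mu\in Y^*$ and put $\tau=\eta_1\wedge\dots\wedge\eta_\mu$. Let $\pi_L$ be the projection onto $K$ along $Z_L$. For $t\neq0$ consider the family of $l$-planes
\[
\tilde L=\{x+t\,\eta_1(x)\,\pi_L\tau\mid x\in L\}\subset C .
\]
We claim that it is an integral manifold of the polar system.

The graph of $x\mapsto t\eta_1(x)\tau$ over $R$ is integral in $\hat C$, because $\eta_1\wedge\tau=0$. So the forms \eqref{eq:polar} vanish on the family obtained by replacing $\pi_L\tau$ with $\tau$. Our family differs from it by a term $\epsilon(x)\in Z_L$. Now $\omega$ is linear in the components $\kappa_i$. For sections $v_0,\dots,v_a$ of $L$, the functions in \eqref{eq:polar} therefore change by terms $\epsilon(v_i)(v_0,\dots,\widehat{v_i},\dots,v_a)$, which are zero. The $1$-forms change by
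\[
\big(d[\epsilon(v_0)]\big)(v_1,\dots,v_a)+\sum_{i\ge1}(-1)^i\epsilon(v_i)(dv_0,v_1,\dots,\widehat{v_i},\dots,v_a).
\]
The sum vanishes by the definition of $Z_L$. The first term vanishes too, as one sees by differentiating $\epsilon(v_0)(v_1,\dots,v_a)=0$. This proves the claim.

Put $b_i=\eta_i\circ A\in L_0^*$, so that $\eta_i-b_i\in L^\circ$. Expanding $\tau$ modulo $Z_L$ gives
\[
\pi_L\tau=\sum_{i=1}^\mu b_1\wedge\dots\wedge b_{i-1}\wedge\eta_i\wedge b_{i+1}\wedge\dots\wedge b_\mu-(\mu-1)\,b_1\wedge\dots\wedge b_\mu .
\]
The first sum is homogeneous of degree $\mu-1$ in $A$. It is nonzero when the $b_i$ are independent, which is the generic case since $\mu\le l$. Also $\eta_1(x_j)=b_1(e_j)$ is linear in $A$. Hence our family is the graph of a function of $A$ that vanishes to order exactly $\mu$ at $A=0$. It differs from $\Gr(R,l)$ and has the same $(\mu-1)$-jet at $L_0$. Its tangent plane there equals $Q$ if $\mu\ge2$, and tends to $Q$ as $t\to0$ if $\mu=1$.

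b) Take $a=l$. Every $l$-plane is then integral. A plane near $L_0$ has a unique basis $x_j+\kappa_j$ with $\kappa_j\in K$. Put
\[
u_j=\kappa_j(x_1,\dots,x_l),\qquad w_{ji}=\kappa_j(x_1,\dots,x_{i-1},\,\cdot\,,x_{i+1},\dots,x_l)\big|_Y\in Y^* .
\]
Since $K$ is a complement of $Z_L$, the functions $(A,u,w)$ are coordinates on $\Gr(C,l)$ near $L_0$. The polar system is generated by the $1$-forms
\begin{align*}
\omega(dx_j+d\kappa_j,\,x_1+\kappa_1,\dots,x_l+\kappa_l)
&=(d\kappa_j)(x_1,\dots,x_l)-\sum_iw_{ii}(dx_j)\\
&=du_j-\sum_i\big(w_{ji}+\delta_{ji}\tr w\big)(dx_i),
\end{align*}
where $\tr w=\sum_iw_{ii}$ and $dx_i=(dA)e_i$. The substitution $w_{ji}\mapsto w_{ji}+\delta_{ji}\tr w$ is invertible. So these are the contact forms on the $1$-jets of the $l$ functions $u_j$ of the $l(n-l)$ variables $A$.
\end{proof}

\section{Notational conventions}

For a vector space $W$ and a subspace $L\subset W$:
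\begin{enumerate}
\item $\Gr(W,l)$ is the Grassmannian of $l$-planes, and its tangent space at an $l$-plane $L$ is identified with $\Hom(L,W/L)$.
\item $L^\circ\subset W^*$ is the annihilator of $L$, and $x^\circ$ is the annihilator of a vector $x$.
\item $S^qW^*\otimes N$ is the space of homogeneous polynomial maps $W\to N$ of degree $q$, and $\partial_v$ is the derivative in the direction $v$.
\item $\iota_v$ is contraction with $v$, and $\xi\otimes y$ is the map $x\mapsto\xi(x)y$.
\end{enumerate}
All manifolds and maps are real and smooth.

\end{document}
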